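\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry}
\usepackage[hidelinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\Om}{\Omega}
\newcommand{\F}{\mathcal{F}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\exd}{\mathrm{d}}
\newcommand{\adel}{\overline{\partial}}
\newcommand{\dF}{\partial_{\F}}
\newcommand{\aF}{\overline{\partial}_{\F}}
\newcommand{\aFd}{\overline{\partial}{}_{\F}^{\dagger}}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\vol}{vol}

\title[A Short Proof of Noncommutative Kodaira Vanishing]
{A Short Proof of Kodaira Vanishing for Noncommutative K\"ahler Structures}
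\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Kodaira vanishing theorem of
\'O Buachalla, \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen, in all bidegrees
above the middle dimension. A harmonic form is divided by a power of the
K\"ahler form, and one integration by parts shows that it is zero. The dual
Lefschetz operator, the $\mathfrak{sl}_2$-relations and the Nakano identities
are not used. The same argument proves the classical theorem of Akizuki and
Nakano.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Vanishing theorems turn the curvature of a holomorphic vector bundle into
information about its cohomology. The basic example is due to Kodaira \cite{Kod}
and to Akizuki and Nakano \cite{AN}: a positive line bundle over a compact
complex $n$-fold has no Dolbeault cohomology in total degree greater than $n$.
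\'O Buachalla, \v{S}\v{t}ov\'{\i}\v{c}ek and van Roosmalen
\cite[Theorem 8.3]{OSV} extended this result to the noncommutative K\"ahler
structures of \cite{OB}. They applied it to the Heckenberger--Kolb calculi
\cite{HK} of the quantum Grassmannians, and positive line bundles have since been
identified over all irreducible quantum flag manifolds \cite{DKOSS}. Our aim is
to show that the vanishing theorem follows quickly from the definitions needed
to state it.

The proof in \cite{OSV} follows the classical route. It introduces the dual
Lefschetz operator $\Lambda$ and proves the $\mathfrak{sl}_2$-relations. It
obtains the adjoints of $\dF$ and $\aF$ from a duality theory for holomorphic
bundles. It then proves the Nakano identities, such as $[\Lambda,\dF]=i\aFd$, by
evaluating both sides on each summand of the Lefschetz decomposition, and deduces
from them two inequalities for harmonic forms. As noted in \cite{DKOSS}, one can
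finish instead with the Akizuki--Nakano identity between the two twisted
Laplacians, which is also the basis of the spectral estimates of Das,
\'O Buachalla and Somberg \cite[\S3]{DOS2}. This variant changes only the last
step, since that identity is derived from the Nakano identities.

Our approach removes these steps. Let $L$ be multiplication by the K\"ahler form,
and let $\alpha$ be a harmonic form of degree $n+r$, with $r\geq1$. By the
definition of a K\"ahler structure, $\alpha=L^r\beta$ for a unique $\beta$. The
equation $\aF\alpha=0$ then says exactly that $\aF\beta$ is primitive, so the
definition of the Hodge map expresses its squared norm as a single integral.
Integrating by parts gives
\begin{equation}\label{eq:key}
\|\alpha\|^2+r!\,(r-1)!\,\|\aF\beta\|^2=0,
\end{equation}
and therefore $\alpha=0$.

The closest earlier argument is Siu's $\partial\adel$-Bochner--Kodaira method
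\cite{Siu}, which avoids the K\"ahler identities on classical manifolds. In the
form given to it by Berndtsson \cite{Ber} and Raufi \cite[\S3]{Rau}, it treats
forms of bidegree $(n,r)$. For these, \eqref{eq:key} is a special case of their
basic identity, and we take from them the idea of dividing by $L^r$ and
integrating by parts. In that setting $\beta$ has bidegree $(n-r,0)$, so it is
primitive, and is a multiple of the Hodge dual $\ast\alpha$. Both properties fail
in other bidegrees. What we add is the observation that this does no harm:
$\ast\alpha$ is still a multiple of $\beta$ modulo the image of $L$, and it is
only ever paired with a form that $L$ annihilates.

\bigskip

We collect the definitions in \S\ref{sec:prelim}. In \S\ref{sec:harmonic} we
prove the formula for integration by parts and the existence of harmonic
representatives. Like the Lefschetz decomposition, these are standard arguments
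with counterparts in \cite{OSV}. We give them in full, so that the proof uses no
result of that paper.

In \S\ref{sec:Kodaira} we recall the notion of a positive vector bundle and
establish the following result (Theorem \ref{thm:Kodaira} below).

\begin{theorem}[Kodaira vanishing]
Let $\F$ be a positive vector bundle over a differential $*$-calculus of total
degree $2n$ with a complex structure. Then $H^{(a,b)}(\F)=0$ for all $a+b>n$.
\end{theorem}

The definition of positivity refers to a Dirac operator, and so presupposes an
inner product on twisted forms (see Remark \ref{rem:hyp}). Appendix
\ref{app:definite} concerns this point of the set-up, and is not used in the
proof.

\section{Preliminaries}\label{sec:prelim}

We use the conventions of \cite{OSV}, with $M$ a unital complex $*$-algebra. That
paper allows all structures to be covariant under a Hopf $*$-algebra. Forgetting
the coaction does not change the cohomology, so the covariant theorem is included
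in what follows.

\subsection{Complex and K\"ahler structures}

A \emph{differential $*$-calculus} over $M$ is a differential graded algebra
$(\Om^\bullet,\exd)$, generated as such by $\Om^0=M$, with a conjugate-linear
involution that extends that of $M$, commutes with $\exd$, and satisfies
$(\omega\wedge\nu)^*=(-1)^{|\omega||\nu|}\nu^*\wedge\omega^*$. We assume that it
has \emph{total degree} $2n$, meaning that $\Om^{2n}$ is its last nonzero
component. A \emph{complex structure} is an algebra bigrading
$\Om^k=\bigoplus_{a+b=k}\Om^{(a,b)}$ such that $(\Om^{(a,b)})^*=\Om^{(b,a)}$ and
$\exd=\partial+\adel$, with $\partial$ and $\adel$ of bidegrees $(1,0)$ and
$(0,1)$.

\begin{definition}
A \emph{K\"ahler form} is a central element $\kappa=\kappa^*\in\Om^{(1,1)}$ with
$\exd\kappa=0$, such that the operator $L=\kappa\wedge-$ gives bijections
$L^r\colon\Om^{n-r}\to\Om^{n+r}$ for $0\leq r\leq n$.
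\end{definition}

In particular $\Om^{2n}=\kappa^nM=\Om^{(n,n)}$. Define
$\vol\colon\Om^\bullet\to M$ by $\vol(\kappa^nm)=n!\,m$, and by zero in lower
degrees. Write $M_{>0}$ for the set of nonzero finite sums of elements $mm^*$. A
\emph{state} is a unital linear functional $\mathbf f$ on $M$ that is strictly
positive on $M_{>0}$. Its \emph{integral} $\int=\mathbf f\circ\vol$ is called
\emph{closed} if $\int\exd\omega=0$ for every form $\omega$.

\subsection{Hermitian holomorphic vector bundles}

A \emph{vector bundle} is a finitely generated projective left $M$-module $\F$.
We write
\[
V=\Om^\bullet\otimes_M\F,\qquad V^k=\Om^k\otimes_M\F,\qquad
V^{(a,b)}=\Om^{(a,b)}\otimes_M\F .
\]
A \emph{connection} is a linear map $\nabla\colon\F\to V^1$ with
$\nabla(mf)=\exd m\otimes f+m\nabla f$. It extends to $V$ by
\begin{equation}\label{eq:Leibniz}
\nabla(\omega\otimes f)=\exd\omega\otimes f+(-1)^{|\omega|}\omega\wedge\nabla f .
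\end{equation}
A \emph{holomorphic structure} is a map $\aF\colon V\to V$ of bidegree $(0,1)$
that obeys the same rule with $\adel$ in place of $\exd$, and whose square is
zero. Its cohomology at $V^{(a,b)}$ is denoted by $H^{(a,b)}(\F)$.

An \emph{Hermitian structure} is a pairing $h\colon\F\times\F\to M$, left
$M$-linear in the first variable, such that $h(f,f')^*=h(f',f)$ and such that
$f'\mapsto h(-,f')$ is a bijection onto the dual module. It extends to a
sesquilinear map
\[
\fh\colon V\times V\to\Om^\bullet,\qquad
\fh(\omega\otimes f,\nu\otimes f')=\omega\,h(f,f')\wedge\nu^* .
\]
Given $\aF$ and $h$, the \emph{Chern connection} is the connection
$\nabla=\dF+\aF$, with $\dF$ of bidegree $(1,0)$, that satisfies
\begin{equation}\label{eq:Hermitian}
\exd h(f,f')=\fh(\nabla f,f')+\fh(f,\nabla f')\qquad\text{for all }f,f'\in\F .
\end{equation}
Beggs and Majid \cite{BM} showed that there is exactly one such connection. We
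use only its defining property.

\subsection{The Hodge map}

Fix a K\"ahler form. We write $L$ also for the operator $L\otimes\id$ on $V$, so
that each $L^r\colon V^{n-r}\to V^{n+r}$ is bijective. For $k\leq n$, an element
of $V^k$ is \emph{primitive} if it is annihilated by $L^{n-k+1}$. The primitive
elements form a bigraded subspace $P^k=\bigoplus_{p+q=k}P^{(p,q)}$.

\begin{lemma}[Lefschetz decomposition]\label{lem:Lefschetz}
We have $V=\bigoplus_{k=0}^n\bigoplus_{j=0}^{n-k}L^jP^k$, and in this range $L^j$
is injective on $P^k$.
\end{lemma}

\begin{proof}
For $k\leq n$, the map $L^{n-k+1}\colon V^k\to V^{2n-k+2}$ restricts to a
bijection on $LV^{k-2}$. Hence $V^k=P^k\oplus LV^{k-2}$. As $L$ is injective in
degrees below $n$, induction gives $V^k=\bigoplus_{j\geq0}L^jP^{k-2j}$. The
bijection $L^{n-k}\colon V^k\to V^{2n-k}$ now gives both the decomposition of
$V^{2n-k}$ and the claim of injectivity.
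\end{proof}

\begin{definition}
The \emph{Hodge map} $\ast\colon V\to V$ is the linear map given, for
$z\in P^{(p,q)}$, $k=p+q$ and $0\leq j\leq n-k$, by
\begin{equation}\label{eq:Hodge}
\ast L^jz=\e_{p,q}\,\frac{j!}{(n-k-j)!}\,L^{n-k-j}z,\qquad
\e_{p,q}=(-1)^{k(k+1)/2}\,i^{\,p-q}.
\end{equation}
For a state $\mathbf f$, we define two sesquilinear forms on $V$,
conjugate-linear in the second variable, by
\begin{equation}\label{eq:pairings}
(x,y)=\int\fh(x,y),\qquad \langle x,y\rangle=(x,\ast y).
\end{equation}
\end{definition}

By \eqref{eq:Hodge}, the Hodge map sends $V^{(a,b)}$ bijectively to
$V^{(n-b,n-a)}$, and
\begin{equation}\label{eq:sign}
\e_{p,q+1}=(-1)^{p+q}\,i\,\e_{p,q}.
\end{equation}

\begin{remark}\label{rem:same}
For $\F=M$, formula \eqref{eq:Hodge} defines the bimodule map $\ast_H$ of
\cite[\S4.5]{OSV}. It commutes with the involution, because
$\overline{\e_{p,q}}=\e_{q,p}$. In general $\ast=\ast_H\otimes\id$, since the two
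maps agree on the spanning elements $L^j\omega\otimes f$ with $\omega$ primitive.
Thus
\[
\langle\omega\otimes f,\nu\otimes f'\rangle=\int\omega\,h(f,f')\wedge\ast_H(\nu^*),
\]
which is the Hermitian inner product of \cite[\S5]{OSV}.
\end{remark}

\section{Integration by parts and harmonic representatives}\label{sec:harmonic}

In this section we prove the two general facts that the main argument needs. We
fix a K\"ahler form, a state with closed integral, and an Hermitian holomorphic
vector bundle with Chern connection $\nabla=\dF+\aF$.

\subsection{Integration by parts}

\begin{lemma}\label{lem:parts}
Let $x,y\in V$, with $x$ homogeneous.
\begin{enumerate}
\item The operator $L$ commutes with $\dF$ and $\aF$, and $(Lx,y)=(x,Ly)$.
\item We have $(\dF x,y)=(-1)^{|x|+1}(x,\aF y)$ and
$(\aF x,y)=(-1)^{|x|+1}(x,\dF y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Since $\exd\kappa=0$, rule \eqref{eq:Leibniz} gives $\nabla L=L\nabla$, and
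we compare bidegrees. The second claim holds because $\kappa$ is real and
central.

(2) We may take $x=\omega\otimes f$ and $y=\nu\otimes f'$, with $\omega$ and
$\nu$ of pure bidegree. Then
\begin{align*}
\fh(\nabla x,y)&=\exd\omega\,h(f,f')\wedge\nu^*
  +(-1)^{|x|}\omega\wedge\fh(\nabla f,f')\wedge\nu^*,\\
\fh(x,\nabla y)&=\omega\,h(f,f')\wedge\exd\nu^*
  +\omega\wedge\fh(f,\nabla f')\wedge\nu^*.
\end{align*}
By \eqref{eq:Hermitian}, it follows that
$\exd\fh(x,y)=\fh(\nabla x,y)+(-1)^{|x|}\fh(x,\nabla y)$. Integrating, we get
\[
(\dF x,y)+(\aF x,y)=(-1)^{|x|+1}\big((x,\aF y)+(x,\dF y)\big).
\]
The first term on each side vanishes unless $\fh(x,y)$ has bidegree $(n-1,n)$,
and the second vanishes unless it has bidegree $(n,n-1)$. So the two identities
hold separately.
\end{proof}

\subsection{Harmonic representatives}

Let $\langle-,-\rangle$ be an inner product, with norm $\|\cdot\|$. Applying
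Lemma \ref{lem:parts}(2) to $x$ and $\ast y$ shows that $\aF$ has the adjoint
$\aFd y=(-1)^{|y|}\,{\ast^{-1}}\dF{\ast}y$. This map has bidegree $(0,-1)$, and
its square is zero because $\aF^2=0$. The \emph{Dirac operator} is $D=\aF+\aFd$.

\begin{lemma}\label{lem:harmonic}
If $D$ is diagonalisable, then every class in $H^{(a,b)}(\F)$ has a
representative orthogonal to $\im\aF$.
\end{lemma}

\begin{proof}
Every eigenvector of $D$ lies in its kernel or in its image, so
\begin{equation}\label{eq:split}
V=\ker D+\im D .
\end{equation}
Write a given cocycle $x\in V^{(a,b)}$ as $x=u+Dv$, with $Du=0$. Then
\[
\|\aFd u\|^2=-\langle\aF u,\aFd u\rangle=-\langle\aF^2u,u\rangle=0 .
\]
Hence $\aFd$ annihilates $x-\aF v=u+\aFd v$, and so also its component of
bidegree $(a,b)$. This component is the required representative.
\end{proof}

\section{The Kodaira vanishing theorem}\label{sec:Kodaira}

In this section we recall the notion of positivity from
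\cite[Definition 8.2]{OSV} and prove the theorem. We then comment on its two main
families of examples.

\subsection{Positive vector bundles}

\begin{definition}\label{def:positive}
A holomorphic vector bundle $(\F,\aF)$ is \emph{positive} if there are an
Hermitian structure $h$, a K\"ahler form $\kappa$, and a state with closed
integral, such that
\begin{enumerate}
\item the pairing $\langle-,-\rangle$ is an inner product on $V$, and its Dirac
operator is diagonalisable;
\item the Chern connection satisfies $L=i\nabla^2=i(\dF\aF+\aF\dF)$.
\end{enumerate}
\end{definition}

\begin{remark}\label{rem:hyp}
In \cite{OSV} the form $\kappa$ and the structure $h$ are taken to be positive
definite. The purpose of this is to make $\langle-,-\rangle$ the inner product in
which the Dirac operator is defined, and (1) records the hypothesis in that form.
The passage from $\kappa$ and $h$ to $\langle-,-\rangle$ is argued in
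\cite[\S5.2]{OSV} for decomposable tensors only, and the later treatment
\cite[\S2.5]{DOS1} makes positivity on twisted forms part of the definition, as
we do. The earlier proofs need it just as ours does. We do not claim that this
passage is valid for every bundle over every $*$-algebra. Appendix
\ref{app:definite} justifies it under conditions that cover compact manifolds and
quantum homogeneous spaces.
\end{remark}

\begin{theorem}[Kodaira vanishing]\label{thm:Kodaira}
Let $\F$ be a positive vector bundle over a differential $*$-calculus of total
degree $2n$ with a complex structure. Then $H^{(a,b)}(\F)=0$ for all $a+b>n$.
\end{theorem}

\begin{proof}
We may assume that $a+b=n+r$ with $1\leq r\leq n$. By Lemma \ref{lem:harmonic},
it is enough to show that a cocycle $\alpha\in V^{(a,b)}$ orthogonal to $\im\aF$
is zero. Put $k=n-r$ and $\e=\e_{a-r,\,b-r}$. Write $\alpha=L^r\beta$ with
$\beta\in V^{(a-r,\,b-r)}\subseteq V^k$, and set
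\[
\gamma=\aF\beta,\qquad \eta=L^{r-1}\gamma .
\]
Then $L\eta=L^r\gamma=\aF\alpha=0$. As $\gamma$ has degree $n-r+1$, this says
that $\gamma$ is primitive. We claim that, for some $\zeta\in V$,
\begin{equation}\label{eq:stars}
(r-1)!\,{\ast\gamma}=(-1)^ki\e\,\eta,\qquad \ast\alpha=r!\,\e\beta+L\zeta .
\end{equation}
The first formula is \eqref{eq:Hodge} with $j=0$, together with \eqref{eq:sign}.
For the second, write $\beta=\sum_jL^j\beta_j$ with $\beta_j\in P^{k-2j}$. By
\eqref{eq:Hodge}, the element $\ast L^{r+j}\beta_j$ is a scalar multiple of
$L^j\beta_j$, and for $j=0$ the scalar is $r!\,\e$. So $\ast\alpha$ and
$r!\,\e\beta$ agree modulo $\im L$.

Applying the curvature condition to $L^{r-1}\beta$ gives
\[
\alpha=i\,\dF\eta+i\,\aF\dF L^{r-1}\beta ,
\]
and the last term is orthogonal to $\alpha$. Moreover
$(\dF\eta,L\zeta)=(\dF L\eta,\zeta)=0$. Therefore
\begin{align*}
\|\alpha\|^2=i\,(\dF\eta,\ast\alpha)
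&=r!\;i\overline{\e}\,(\dF\eta,\beta)
  &&\text{by \eqref{eq:stars},}\\
&=r!\,(-1)^ki\overline{\e}\,(\eta,\gamma)
  &&\text{by Lemma \ref{lem:parts}(2), as $|\eta|+1=k+2r$,}\\
&=-r!\,\big(\gamma,(-1)^ki\e\,\eta\big)
  &&\text{by Lemma \ref{lem:parts}(1), as $\eta=L^{r-1}\gamma$,}\\
&=-r!\,(r-1)!\,\|\gamma\|^2
  &&\text{by \eqref{eq:stars}.}
\end{align*}
The right-hand side is at most zero, so $\alpha=0$.
\end{proof}

\begin{remark}
The factorials in \eqref{eq:Hodge} matter only through their sign. The proof is
unchanged if the inner product and the Dirac operator are formed with any other
positive constants, such as the quantum factorials of
\cite[Definition 4.11]{OB}. The Nakano identities, by contrast, do not survive an
arbitrary change of these constants.
\end{remark}

\subsection{The classical and the quantum homogeneous space cases}

Diagonalisability was used only to obtain \eqref{eq:split}, so the theorem holds
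under that weaker assumption. This includes the classical case. For a positive
line bundle over a compact complex manifold $X$, take $M=C^\infty(X)$, let
$\kappa$ be $i$ times the curvature form, and let $\mathbf f$ be the mean value
with respect to $\kappa^n$. Then \eqref{eq:Hodge} is Weil's formula for the usual
Hodge star \cite[Proposition 1.2.31]{Huy}, and \eqref{eq:split} follows from the
Hodge decomposition \cite[Theorem 4.1.13]{Huy}. The proof above thus gives the
theorem of Akizuki and Nakano without the K\"ahler identities.

For covariant data over a quantum homogeneous space, with $\kappa$ and $h$
positive definite and $\mathbf f$ the Haar state, condition (1) of Definition
\ref{def:positive} is automatic. The pairing is an inner product by Appendix
\ref{app:definite}. As observed in \cite[\S6.3]{OSV}, the self-adjoint operator
$D$ then preserves the finite-dimensional isotypic components of $V$, and so is
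diagonalisable.

\appendix

\section{Definiteness of the twisted inner product}\label{app:definite}

Following \cite[\S5.2]{OSV}, call $\kappa$ \emph{positive definite} if
$\vol(\omega\wedge\ast_H(\omega^*))\in M_{>0}$ for all $\omega\neq0$, and call
$h$ \emph{positive definite} if $h(f,f)\in M_{>0}$ for all $f\neq0$. If $\kappa$
is positive definite, then \eqref{eq:pairings}, for $\F=M$, is an inner product
on $\Om^\bullet$. By Remark \ref{rem:same},
\[
\langle\omega m,\nu\rangle=\langle\omega,\nu m^*\rangle,\qquad
\langle\omega\otimes f,\nu\otimes f'\rangle=\langle\omega\,h(f,f'),\nu\rangle .
\]

\begin{proposition}
Let $\kappa$ and $h$ be positive definite. Then $\langle-,-\rangle$ is an inner
product on $V$ in each of the following cases:
\begin{enumerate}
\item $h(f,f')=\sum_s\phi_s(f)\phi_s(f')^*$, for finitely many left $M$-linear
maps $\phi_s\colon\F\to M$;
\item right multiplication by each element of $M$ is a bounded operator on
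$\Om^\bullet$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $x=\sum_j\omega_j\otimes f_j$. In case (1) we have
$\langle x,x\rangle=\sum_s\|\sum_j\omega_j\phi_s(f_j)\|^2\geq0$.

In case (2), Zorn's lemma decomposes the Hilbert space completion of
$\Om^\bullet$ into an orthogonal sum of cyclic subspaces $\overline{\xi M}$. The
expression $Q=\sum_{j,l}\langle u_j\,h(f_j,f_l),u_l\rangle$ is continuous in the
vectors $u_j$, and is additive over this decomposition. For $u_j=\xi m_j$ it
equals $\langle\xi\,h(f,f),\xi\rangle\geq0$, where $f=\sum_jm_jf_j$. Hence
$Q\geq0$ for all $u_j$, and again $\langle x,x\rangle\geq0$.

In either case, suppose that $\langle x,x\rangle=0$. By the Cauchy--Schwarz
inequality, $x$ is orthogonal to every $\nu\otimes f'$, so
$\sum_j\omega_jh(f_j,f')=0$ for all $f'$. Thus $(\id\otimes\phi)x=0$ for every
$\phi$ in the dual module. Expanding $x$ in a dual basis of the projective module
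$\F$ gives $x=0$.
\end{proof}

Condition (2) is clear for a compact manifold. It also holds for a covariant
K\"ahler structure over a quantum homogeneous space $M\subseteq G$ with Haar
state $\mathbf h$, under the standing assumption
$\Om^\bullet M^+\subseteq M^+\Om^\bullet$ of \cite{OSV}, where $M^+$ is the
kernel of the counit on $M$. Indeed, by covariance, the map
$\omega\mapsto\omega_{(-1)}\otimes[\omega_{(0)}]$ is an isometry from
$\Om^\bullet$ into $G\otimes(\Om^\bullet/M^+\Om^\bullet)$. Here $G$ carries the
inner product $\mathbf h(g_1g_2^*)$, and the second factor carries the counit of
$\vol(\omega\wedge\ast_H(\nu^*))$. Under this isometry, $M$ acts by right
multiplication on $G$. That action is bounded, because $G$ is spanned by entries
of unitary matrices.

\end{document}
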